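\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ok}{\mathcal O_K}
\newcommand{\Obar}{\overline{\mathcal O}_K}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aint}{A_K^{\mathrm{int},(p)}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
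\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bs}{\mathbf s}
\newcommand{\tH}{\widetilde H}
\newcommand{\tL}{\widetilde\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=3pt}

\title{On $p$-adic KMS states for all number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11R37, 11R42, 13F35, 46L55}
\keywords{Bost-Connes system, $p$-adic KMS condition, Euler system,
Katz measure, Leopoldt's conjecture, periodic Witt vectors}

\begin{document}

\begin{abstract}
Yalkinoglu constructed KMS states on the $p$-adic Bost-Connes system of a
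totally real field. We construct integral analytic families of KMS states for
every number field, every prime and every parameter $\beta$, and we classify
the KMS forms at $\beta\ne0$. If the field is not totally real, every KMS
measure is a barycentre of our states. For totally real fields this statement
is equivalent to Leopoldt's conjecture. For CM fields with an ordinary type we
obtain KMS measures whose values are Katz's $p$-adic $L$-functions. Finally,
the integral model has a phase transition: it carries a bounded
Galois-invariant KMS state exactly when $|\beta|_p\le1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The equilibrium states of the complex Bost-Connes system of a number
field $K$ are known by \cite{BC95,LLN09}. They exist at every inverse
temperature $\beta>0$. For $\beta>1$ each of them is a barycentre of explicit
Gibbs states. The symmetry group $G=\Gal(K^{\mathrm{ab}}/K)$ fixes the unique
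state for $\beta\le1$ and is broken for $\beta>1$. We prove $p$-adic
counterparts of these three facts for all $K$.

\medskip\noindent Extending the work of Connes and Consani over $\Q$
\cite{CC14}, Yalkinoglu \cite{Yal25} defined an $\Ok$-algebra $\Aint$, its
scalar extension $A_{K,p}$ to $\C_p$, and automorphisms $\sigma^{(\beta)}$ for
$\beta$ in a disc $D_{K,p}$ of radius greater than $1$. For totally real
$K\ne\Q$ and $\beta\ne1$, \cite[Theorem~1.2]{Yal25} gives KMS forms
$\varphi_\beta$ whose values are the $p$-adic $L$-functions of Deligne and
Ribet \cite{DR80}. They normalize to states where $\zeta_{K,p}(\beta)\ne0$, and
also at $\beta=1$ if $K$ is real quadratic. That paper leaves open the
classification of KMS forms, the extension beyond $D_{K,p}$, and the
construction of states for CM fields together with their relation to Katz's
measures \cite[Remarks~5.5, 5.8 and \S6.6]{Yal25}.

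\medskip\noindent We fix some terminology, referring to
Section~\ref{sec:system} for details. Let $\Wcal$ be the rigid space of
continuous $\C_p^\times$-valued characters of $G$ unramified outside
$p\infty$. Each \emph{weight} $w\in\Wcal$ defines an automorphism of $A_{K,p}$,
and hence a KMS condition. The automorphism $\sigma^{(\beta)}$ comes from a
weight $w_\beta$. The commutative part $E_{K,p}$ of $A_{K,p}$ consists of the
locally constant functions on the Deligne-Ribet monoid $\DR_K$, and each
finite-order character $\chi$ of $G$ gives an element $x_\chi\in E_{K,p}$.

\noindent A form is \emph{diagonal} if it factors through the projection onto
$E_{K,p}$. A \emph{KMS measure} is a diagonal KMS form given by an
$\Ocal_{\C_p}$-valued measure on the set $Y\subset\DR_K$ of points prime to
$p$. The smoothed Deligne-Ribet forms are of this kind. Finally put
\[
 \Scal=G\times\prod_{\fq\nmid p}
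 \{\text{Frobenius elements at $\fq$ in }G\}.
\]
This is a profinite space, with points $\bs=(s_0,(s_\fq)_\fq)$.

\medskip\noindent Part~\ref{part:states} proves the following theorem.

\begin{theorem}\label{thm:main}
Let $K$ be any number field, $p$ any prime, and $w\in\Wcal$.
\begin{enumerate}
\item For each $\bs\in\Scal$ there is a unique KMS measure $\varphi_{w,\bs}$
of weight $w$ with
\[
 \varphi_{w,\bs}(x_\chi)=\chi(s_0)
 \prod_{\fq\mid\ff_\chi,\ \fq\nmid p}\bigl(1-w(\fq)\chi(s_\fq)\bigr)
\]
for all $\chi$. It is a state, it maps $\Aint$ into $\Ocal_{\C_p}$, and its
values are analytic in $w$ on all of $\Wcal$. In particular it gives a KMS
state at every $\beta\in D_{K,p}$, including $\beta=1$.
\item A diagonal KMS form of weight $w$ is determined by its values on the
elements $\rho_\fd(x_\chi)$, where $\fd$ divides a power of $p$, and these
values can be prescribed arbitrarily. If $w=w_\beta$ with $\beta\ne0$, every
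KMS form is diagonal.
\item If $K$ is not totally real, the KMS measures of weight $w$ are exactly
the barycentres
\[
 \int_\Scal\varphi_{w,\bs}\,d\nu(\bs)
\]
of $\Ocal_{\C_p}$-valued measures $\nu$ on $\Scal$. If $K$ is totally real,
the same statement holds if and only if Leopoldt's conjecture holds for $K$
and $p$.
\end{enumerate}
\end{theorem}

\noindent Assertions (i) and (ii) are elementary once KMS forms are translated
into Euler systems. Most of the work is in (iii), where Leopoldt's conjecture is
not assumed for fields with a complex place.

\medskip\noindent Part~\ref{part:arith} concerns $L$-functions and the integral
model. Together with Theorem~\ref{thm:main}, the next result answers the
question on CM fields.

\begin{theorem}\label{thm:CM}
Let $K$ be a CM field, or a finite extension of one, with a $p$-ordinary CM
type $\Sigma$. Let $L_{p,\Sigma}$ be the $p$-adic $L$-function of Katz and
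Kings-Sprang. For each $w\in\Wcal$ there is a unique KMS measure
$\varphi^\Sigma_w$ of weight $w$ with
\[
 \varphi_w^\Sigma(x_\chi)=L_{p,\Sigma}(\chi w)\qquad\text{for all }\chi.
\]
It is nonzero and analytic in $w$. The partition function $L_{p,\Sigma}(w)$
does not vanish identically on any component of $\Wcal$, and away from its
zeros $\varphi^\Sigma_w/L_{p,\Sigma}(w)$ is a KMS state. There is an
$\Ocal_{\C_p}$-valued measure $\nu_\Sigma$ on $\Scal$ such that
\[
 \varphi_w^\Sigma=\int_\Scal w(s_0)\,\varphi_{w,\bs}\,d\nu_\Sigma(\bs)
 \qquad\text{for all }w\in\Wcal.
\]
\end{theorem}

\noindent Call a form \emph{bounded} if it is bounded on $\Aint$. By
Theorem~\ref{thm:main}(ii), the spaces of KMS forms at all $\beta\ne0$ have the
same description. Boundedness separates two phases.

\begin{theorem}\label{thm:phase}
Let $K$ be any number field, $p$ any prime, and $\beta\in D_{K,p}$.
\begin{enumerate}
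\item There is a bounded $G$-invariant KMS state at $\beta$ if and only if
$|\beta|_p\le1$. For $|\beta|_p>1$, every bounded KMS state has an infinite
$G$-orbit.
\item There is a unique diagonal $G$-invariant KMS state $\eta_\beta$
supported on $Y$. It is bounded if and only if $|\beta|_p\le1$, the field $K$
is totally real, and Leopoldt's conjecture holds for $K$ and $p$.
\item If $K\ne\Q$ is totally real, the Deligne-Ribet forms
$(\beta-1)\varphi_\beta$ are bounded, uniformly in $\beta\ne1$.
\end{enumerate}
\end{theorem}

\noindent We also examine the restriction to real quadratic fields in
\cite[Theorem~1.2]{Yal25}. For $p$ odd and $K$ totally real and Galois over
$\Q$, the normalized Deligne-Ribet family extends to $\beta=1$ if and only if
Leopoldt's conjecture holds (Proposition~\ref{prop:one}).

\medskip\noindent The systems in Section~\ref{sec:forms} are Euler systems of
rank zero, for which see \cite{Sak20}. Products of Euler factors formed with
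fixed Frobenius lifts are a familiar device in that theory. The dual object is
the universal ordinary distribution. It is free over $\Q$ by Kubert
\cite{Kub79}, but can have torsion over other fields \cite{BO01}. The complex
in Section~\ref{sec:bary} is a variant of Anderson's resolution
\cite[Appendix]{Ouy01}, and Lemma~\ref{lem:acyclic} adapts the acyclicity lemma
of Peskine and Szpiro \cite{PS73}. The link between Leopoldt's conjecture and
relations among tame inertia groups is classical \cite[Chapter~III]{Gra03}.
The trace estimates in Section~\ref{sec:phase} follow the idea of Tate's
normalized traces \cite{Tat67}.

\subsection*{Outline}
Section~\ref{sec:system} sets up the system. Section~\ref{sec:forms} proves
Theorem~\ref{thm:main}(i) and (ii), and Section~\ref{sec:bary} proves (iii).
Theorems~\ref{thm:CM} and~\ref{thm:phase} are proved in Sections~\ref{sec:CM}
and~\ref{sec:phase}.

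\section*{Notation}

\noindent Algebraic numbers are viewed in $\C$ and $\C_p$ through fixed
embeddings. We write $\Ocal=\Ocal_{\C_p}$ and $|\cdot|=|\cdot|_p$. Put $q_p=p$
for odd $p$ and $q_2=4$. The monoid of nonzero integral ideals is $I_K$, and
$I_K^{(p)}$ consists of those prime to $p$. The letter $\fq$ always denotes a
prime ideal not dividing $p$, and $\fp$ one dividing $p$. The letters $S,Q,J$
denote finite sets of primes $\fq$, and $S(\ff)$ is the set of those dividing
$\ff$.

\noindent We identify the strict ray class group $\Cl_\ff$ with
$\Gal(K(\ff)/K)$ by sending primes to arithmetic Frobenius elements. Let $G_S$
be the largest quotient of $G$ unramified outside $S$, $p$ and $\infty$, and
let $\kappa:G_\emptyset\to\Z_p^\times$ be the cyclotomic character. If $r_2$ is
the number of complex places and $\delta$ is the Leopoldt defect, the
$\Z_p$-rank of $G_\emptyset$ is
\[
 r=1+r_2+\delta.
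\]
A distribution on a profinite space is a linear form on its locally constant
$\C_p$-valued functions. It is an $\Ocal$-valued measure if all compact open
sets have mass in $\Ocal$.

\part{KMS states}\label{part:states}

\section{The $p$-adic BC-system}\label{sec:system}

\subsection{The algebra and its integral model}

The facts in this subsection are taken from \cite[\S\S2--5]{Yal25} and
\cite{BdS18}. The monoid $\DR_K=\varprojlim\DR_\ff$ has unit group $G$, and
\begin{equation}\label{eq:strata}
 \DR_\ff=\bigsqcup_{\fd\mid\ff}\fd\cdot\Cl_{\ff/\fd}.
\end{equation}
A function has \emph{level} $\ff$ if it factors through $\DR_\ff$. For
$x\in E_{K,p}$ put $(\sigma_\fa x)(y)=x(\fa y)$ and $(\theta_gx)(y)=x(gy)$. The
function $\rho_\fa x$ takes the value $x(y)$ at $\fa y$ and vanishes outside
$\fa\DR_K$. Put $e_\fa=\rho_\fa(1)$, so that $\rho_\fa\sigma_\fa x=e_\fa x$.
If $\chi$ has conductor $\ff_\chi$, then $x_\chi$ is the function of level
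$\ff_\chi$ equal to $\chi$ on $\Cl_{\ff_\chi}$ and to zero elsewhere.

\noindent With sums over coprime $\fa,\fb\in I_K^{(p)}$, one has
\[
 A_{K,p}=\bigoplus U_\fa E_{K,p}U_\fb^*,\qquad
 \Aint=\bigoplus U_\fa(\fa R_K)U_\fb^*.
\]
The generators are multiplicative in $\fa$ and satisfy
\[
 U_\fa^*U_\fa=1,\quad U_\fa xU_\fa^*=\rho_\fa x,\quad
 xU_\fa=U_\fa\sigma_\fa(x),\quad U_\fa^*x=\sigma_\fa(x)U_\fa^*.
\]
The symmetries $\theta_g$ fix $U_\fa,U_\fa^*$ and preserve $\Aint$. We identify
a diagonal form with its restriction to $E_{K,p}$. It takes the same values on
$\Aint$ as on the ring $R_K=\varinjlim R_\ff$ of periodic Witt vectors. We use
three properties of this ring \cite[\S3.1]{Yal25}.
\begin{enumerate}[label=(R\arabic*)]
\item Consider the largest $\Ok$-subalgebra of $\Obar^{I_K}$ which is stable
under the shifts by prime ideals and on which these are Frobenius lifts. Then
$R_\ff$ consists of its elements of level $\ff$.
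\item For $x\in R_\ff$ and $\fd\mid\ff$, the value $x(\fd)$ is an integer of
$K(\ff/\fd)$, and $x(\fd a)=a(x(\fd))$ for $a\in\Cl_{\ff/\fd}$.
\item If $\ff$ is prime to $p$, then $R_\ff$ is \'etale above $p$. Its
$\Ocal$-span is therefore the ring of all $\Ocal$-valued functions on
$\DR_\ff$.
\end{enumerate}

\subsection{Weights}

A weight $w\in\Wcal$ is a continuous character of $G_\emptyset$, and so gives
a character of $I_K^{(p)}$ with values in $\Ocal^\times$. Let $\sigma^w$ be the
automorphism which multiplies $U_\fa xU_\fb^*$ by $w(\fa)/w(\fb)$.

\begin{definition}
A \emph{KMS form of weight $w$} is a linear form $\varphi:A_{K,p}\to\C_p$ with
\[
 \varphi\bigl(X\sigma^w(X')\bigr)=\varphi(X'X)\qquad(X,X'\in A_{K,p}).
\]
It is a \emph{state} if $\varphi(1)=1$.
\end{definition}

\noindent The disc $D_{K,p}$ consists of the $\beta$ with
$|\beta\log_p\kappa(g)|<p^{-1/(p-1)}$ for all $g$. The KMS condition at $\beta$
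in \cite{Yal25} is the one of weight
\[
 w_\beta(\fa)=\omega(\Nm\fa)^{-1}\exp(-\beta\log_p\Nm\fa),
\]
where $\omega$ is the Teichm\"uller character modulo $q_p$.

\section{KMS forms and Euler systems}\label{sec:forms}

\subsection{Classification}

The first assertion below is the criterion of \cite[Proposition~5.7]{Yal25},
for a general weight.

\begin{lemma}\label{lem:criterion}
The restriction $\ell$ to $E_{K,p}$ of a KMS form of weight $w$ satisfies
\begin{equation}\label{eq:cov}
 \ell\circ\rho_\fc=w(\fc)\ell\qquad(\fc\in I_K^{(p)}),
\end{equation}
and a diagonal form satisfying \eqref{eq:cov} is a KMS form. If no $w(\fq)$ is
a root of unity, every KMS form of weight $w$ is diagonal.
\end{lemma}

\begin{proof}
Let $\varphi$ be a KMS form. Fix coprime $\fa,\fb$ and put
$\ell'(x)=\varphi(U_\fa xU_\fb^*)$. The KMS condition gives
$\varphi(U_\fc XU_\fc^*)=w(\fc)\varphi(X)$, so $\ell'$ satisfies
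\eqref{eq:cov}. This includes the case $\ell'=\ell$. For the converse, only
$X=U_\fa xU_\fb^*$ and $X'=U_\fb x'U_\fa^*$ need to be checked, and then both
sides of the KMS condition equal $w(\fb)\ell(xx')$.

Now let $\fq\mid\fa\fb$. One of $\sigma_\fa(e_\fq),\sigma_\fb(e_\fq)$ is $1$
and the other is $e_\fq$. Since $\varphi(e_\fq X)=\varphi(Xe_\fq)$, we obtain
\[
 \ell'(x)=\ell'(e_\fq x)=\ell'(\rho_\fq\sigma_\fq x)=w(\fq)\ell'(\sigma_\fq x).
\]
Thus $\ell'(\sigma_\fq^nx)=w(\fq)^{-n}\ell'(x)$. There are only finitely many
distinct functions $\sigma_\fq^nx$, since $x$ factors through a finite monoid.
Hence $\ell'(x)=0$ unless $w(\fq)$ is a root of unity.
\end{proof}

\begin{lemma}\label{lem:basis}
The functions $\rho_\fd(x_\chi)$, for $\fd\in I_K$ and $\chi$ a finite-order
character of $G$, form a basis of $E_{K,p}$.
\end{lemma}

\begin{proof}
Those with $\fd\ff_\chi\mid\ff$ have level $\ff$. In \eqref{eq:strata}, the
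function $\rho_\fd(x_\chi)$ vanishes on the stratum of $\fd'$ unless
$\fd\mid\fd'$. On the stratum of $\fd$ it is the character $\chi$ of
$\Cl_{\ff/\fd}$. By triangularity these functions form a basis at level $\ff$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
On this basis, \eqref{eq:cov} says precisely that
$\ell(\rho_{\fc\fd}x_\chi)=w(\fc)\ell(\rho_\fd x_\chi)$ for $\fc$ prime to $p$
and $\fd$ dividing a power of $p$. This proves the first assertion. If
$\beta\ne0$, then $\log_pw_\beta(\fq)=-\beta\log_p\Nm\fq\ne0$, so the second
follows from Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Euler systems}

\begin{definition}
An \emph{Euler system of weight $w$} is a family of distributions $\Theta_S$
on the groups $G_S$ such that, for $\fq\notin S$, the image of
$\Theta_{S\cup\{\fq\}}$ on $G_S$ is $(1-w(\fq)[\fq])\Theta_S$. Here
$[\fq]\in G_S$ is the Frobenius element and the product is convolution. The
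system is \emph{integral} if every $\Theta_S$ is an $\Ocal$-valued measure.
\end{definition}

\noindent Let $Y_S\subset\DR_K$ be the compact open set of points divisible
neither by a prime in $S$ nor by a prime above $p$. There is a natural monoid
map $Y_S\to G_S$. The set $Y=Y_\emptyset$ is denoted $U_p$ in \cite{Yal25}.

\begin{proposition}\label{prop:euler}
Let $\ell$ be a diagonal KMS form of weight $w$ supported on $Y$, and let
$\Theta_S$ be the image of $\ell|_{Y_S}$ on $G_S$. This defines a bijection
from such forms to Euler systems of weight $w$, under which KMS measures
correspond to integral systems. The form $\ell$ is determined by the values
\begin{equation}\label{eq:char}
 \ell(x_\chi)=\Theta_{S(\ff_\chi)}(\chi).
\end{equation}
For $x$ of level $\ff$,
\begin{equation}\label{eq:value}
 \ell(x)=\sum_{\fd\mid\ff,\ (\fd,p)=1}w(\fd)
 \sum_{a\in\Cl_{\ff/\fd}}\Theta_{S(\ff/\fd)}(a)\,x(\fd a),
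\end{equation}
where $\Theta_S(a)$ denotes the mass of the fibre over $a$.
\end{proposition}

\begin{proof}
For $\fq\notin S$ we have $Y_S=Y_{S\cup\{\fq\}}\sqcup\fq Y_S$. Together with
\eqref{eq:cov} this gives the Euler relation. Formula \eqref{eq:char} holds by
the definition of $x_\chi$.

Support on $Y$ means that $\ell\circ\rho_\fp=0$ for all $\fp\mid p$. By
Theorem~\ref{thm:main}(ii), the forms in question are therefore freely
parametrized by the values $\ell(x_\chi)$. An Euler system is determined by
the values $\Theta_{S(\ff_\chi)}(\chi)$, because the Euler relations then give
$\Theta_S(\chi)$ for all $S\supseteq S(\ff_\chi)$. Hence the map is bijective.

The characteristic function of the class $\fd a$ at level $\ff$ is the image
under $\rho_\fd$ of that of $a$ at level $\ff/\fd$. This proves
\eqref{eq:value}. It shows that $\ell$ is $\Ocal$-valued on characteristic
functions if all $\Theta_S$ are, and the converse is clear.
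\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $\fq\notin S$ the image of $s_\fq$ in $G_S$ is $[\fq]$. Therefore
\begin{equation}\label{eq:elementary}
 \Theta_S=s_0\prod_{\fq\in S}\bigl(1-w(\fq)s_\fq\bigr)
\end{equation}
is an integral Euler system. Let $\varphi_{w,\bs}$ be the corresponding KMS
measure. The stated values and uniqueness follow from \eqref{eq:char}, and
$\chi=1$ gives $\varphi_{w,\bs}(1)=1$. Integrality on $\Aint$ follows from
(R2). By \eqref{eq:value}, each value is a polynomial in finitely many
$w(\fq)$, and so is analytic in $w$.
\end{proof}

\begin{remark}
Formally, $\varphi_{w,\bs}$ is the Gibbs distribution
$\sum_\fa w(\fa)[s_0\fa]$ divided by the group-ring valued partition function
$\prod_\fq(1-w(\fq)s_\fq)^{-1}$. Neither expression converges, but
\eqref{eq:elementary} gives a meaning to their quotient.
\end{remark}

\section{Barycentric decomposition}\label{sec:bary}

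\noindent This section proves Theorem~\ref{thm:main}(iii). By
\eqref{eq:value}, each value of $\varphi_{w,\bs}$ is locally constant in $\bs$.
Barycentres are thus well defined, and they are KMS measures. The obstruction
to the converse comes from relations among the inertia groups in $G$. We remove
these relations by passing to a larger group and then descend.

\subsection{Reductions}

Multiplication of measures by the function $w^{-1}$ sends the point mass at $g$
to $w(g)^{-1}$ times itself, and it respects convolution. It identifies
integral Euler systems of weight $w$ with those of weight $1$, and the
barycentre of $\nu$ with that of $w(s_0)^{-1}\nu$. So we may assume $w=1$.

Let $\Ecal$ be the compact $\Z_p[[G]]$-module of $\Z_p$-valued Euler systems of
weight $1$. The barycentres of $\Z_p$-valued measures form the closed submodule
$\Bcal$ generated by the systems $(\prod_{\fq\in S}(1-s_\fq))_S$. We claim that
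every KMS measure is a barycentre if and only if $\Bcal=\Ecal$.

To see this, choose an orthonormal basis of $\Ocal$ over $\Z_p$ containing $1$.
An $\Ocal$-valued measure or Euler system is then a family of $\Z_p$-valued
ones which tends to zero in the profinite topology. If $\Bcal=\Ecal$, the
barycentre map over $\Z_p$ has a continuous linear section, because a
torsion-free compact $\Z_p$-module is projective. Such families can therefore
be lifted. For the other implication, take the coordinate at $1$.

Write $G=\Delta\times H$, where $H$ is the pro-$p$ part, and let $H_S$ be the
pro-$p$ part of $G_S$. The ring $\Z_p[[\Delta]]$ is a product of unramified
rings $O=\Z_p[\psi]$, for finite-order characters $\psi$ of $\Delta$. It
suffices to compare the components $\Bcal^\psi$ and $\Ecal^\psi$.

Fix $\psi$, let $S_0$ be the set of $\fq$ at which it ramifies, and put
$\Lambda_S=O[[H_S]]$. The $\psi$-component of $\Z_p[[G_S]]$ is $\Lambda_S$ if
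$S\supseteq S_0$ and is zero otherwise. From now on $S\supseteq S_0$. For
$\fq\in S_0$ there is an element $\tau\in\Delta$ in the inertia group at $\fq$
with $\psi(\tau)\ne1$. The difference $s_\fq-s_\fq\tau$ is a unit in
$O[[H]]$. Taking such differences at every $\fq\in S_0$, we find that
$\Bcal^\psi$ is topologically generated by the systems
\begin{equation}\label{eq:generators}
 \Bigl(\prod_{\fq\in S\setminus S_0}(1-s_\fq)\Bigr)_{S\supseteq S_0}.
\end{equation}

\subsection{Separating the inertia groups}

Let $T_\fq$ be the $p$-part of $(\Ok/\fq)^\times$ and put $T=\prod_\fq T_\fq$.
Let $V$ be the pro-$p$ part of $(\Ok\otimes\Z_p)^\times$, and set
\[
 L=\ker\bigl(\Ocal_{K,+}^\times\otimes\Z_p\longrightarrow V\bigr),
\]
where $\Ocal_{K,+}^\times$ is the group of totally positive units. The
$p$-power roots of unity inject into $V$, so $L\cong\Z_p^\delta$.

\begin{lemma}\label{lem:primes}
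Every nontrivial $u\in L$ has nontrivial image in $T_\fq$ for all $\fq$ in some
set of positive Dirichlet density.
\end{lemma}

\begin{proof}
Let $e=\#\mu(K)$. Choose $m$ such that $u^e$ is not a $p^m$-th power in
$\Ok^\times\otimes\Z_p$, and choose a unit $v$ congruent to $u$ modulo $p^m$-th
powers. Put $F=K(\mu_{p^m})$. The kernel of
$K^\times/K^{\times p^m}\to F^\times/F^{\times p^m}$ is
$H^1(F/K,\mu_{p^m})$. As $F/K$ is abelian, this group is killed by every
$\kappa(g)-1$, and hence by $e$. So $v$ is not a $p^m$-th power in $F$. By
Chebotarev's theorem, the primes which split completely in $F$ but not in
$F(v^{1/p^m})$ have positive density. Modulo such a prime $v$ is not a $p^m$-th
power.
\end{proof}

\noindent By class field theory, the kernel of $V\times T\to H$ is the image of
$\Ocal_{K,+}^\times\otimes\Z_p$. With the lemma, this gives an exact sequence
\[
 1\longrightarrow L\longrightarrow T\longrightarrow H
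 \longrightarrow H_\emptyset\longrightarrow1.
\]
Write $H_\emptyset\cong\bigoplus_{i=1}^n\Z_p/n_i\Z_p$, allowing $n_i=0$. Lift
the generators to $h_i\in H$ and choose $t_i\in T$ mapping to $h_i^{n_i}$, with
$t_i=1$ if $n_i=0$. Let $\tH$ be the abelian pro-$p$ group obtained from $T$ by
adjoining generators $\tilde h_i$ with $\tilde h_i^{n_i}=t_i$. Then
$T\subset\tH$ and $\tH/T=H_\emptyset$, and $\tilde h_i\mapsto h_i$ identifies
$\tH/L$ with $H$. For any $J$ put
\[
 \tH_J=\tH\Big/\prod_{\fq\notin J}T_\fq,\qquad
 \tL_J=O[[\tH_J]],\qquad
 L_J=\ker\Bigl(L\to\prod_{\fq\in J}T_\fq\Bigr).
\]
The module of $L$-coinvariants of $\tL_J$ is $\Lambda_J$. The $\tilde h_i$ with
$n_i=0$ generate a group $\Gamma\cong\Z_p^r$, which embeds with finite index in
every $\tH_J$ and $H_J$. So $\tL_J$ and $\Lambda_J$ are finite free over
$\Omega=O[[\Gamma]]$.

\subsection{A resolution}

For $\fq\notin S_0$, choose $f_\fq\in\tH$ lifting the $H$-component of a
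Frobenius element. The images of the Frobenius elements at $\fq$ in $O[[H]]$
are those of the elements $\psi(\fq)f_\fq t$ with $t\in T_\fq$. Put
$P_\fq=1-\psi(\fq)f_\fq$ and define
\[
 C_S=\bigotimes_{\fq\in S\setminus S_0}
 \Bigl[\tL_S\oplus\tL_{S\setminus\{\fq\}}
 \xrightarrow{\ (a,b)\mapsto\bar a-P_\fq b\ }\tL_{S\setminus\{\fq\}}\Bigr].
\]
Each factor sits in degrees $0$ and $1$. The tensor product is over $\tL_S$,
with respect to a fixed ordering of the primes. The terms of $C_S$ are finite
sums of modules $\tL_J$ with $S_0\subseteq J\subseteq S$. In degree zero each
$\tL_J$ occurs once, and the cocycles are the families $(\Theta_J)$ satisfying
the Euler relations with factors $P_\fq$.

For $Q$ disjoint from $S$, applying $(a,b)\mapsto b$ in the factors indexed by
$Q$ defines a map $\pi:C_{S\cup Q}\to C_S$. In degree zero it forgets the
$\Theta_J$ with $J\not\subseteq S$. In this way the $C_S$ form an inverse
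system.

\begin{lemma}\label{lem:resolution}
The complex $C_S$ has cohomology only in degree zero. The $\tL_S$-module
$H^0(C_S)$ is generated by the families
$\bigl(\prod_{\fq\in J\setminus S_0}(1-\psi(\fq)f_\fq t_\fq)\bigr)_J$ with
$t_\fq\in T_\fq$.
\end{lemma}

\begin{proof}
The ring $\tL_S$ is flat over $\bigotimes_{\fq\in S}O[T_\fq]$, since
$\prod_{\fq\in S}T_\fq$ is a subgroup of $\tH_S$. The terms of the factor at
$\fq$ are base changes of $O$-free $O[T_\fq]$-modules. Terms from distinct
factors are therefore jointly Tor-independent, and $C_S$ is the derived tensor
product of its factors.

The differential of the factor at $\fq$ is surjective, with kernel $D_\fq$,
say. So $C_S$ is the derived tensor product of the modules $D_\fq$ and has no
cohomology in positive degrees. It follows that $H^0(C_S)=\bigotimes D_\fq$.
Finally, $D_\fq$ is generated by the pairs $(1-\psi(\fq)f_\fq t,1)$ with
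$t\in T_\fq$, because their differences generate the submodule where $b=0$.
\end{proof}

\subsection{Vanishing of the obstructions}

An inverse system $(M_S)$ is \emph{essentially zero} if for each $S$ the map
$M_{S'}\to M_S$ vanishes for large $S'$. This property passes to subquotients
and extensions, and it is preserved by additive functors.

\begin{lemma}\label{lem:acyclic}
Let $(M_S^\bullet)$ be an inverse system of complexes of finite free modules,
in degrees $\ge0$, over a regular local ring of dimension $r$. Suppose that for
all $S$ and $i$ the image of $H^i(M_{S'})\to H^i(M_S)$ has finite length for
large $S'$. Then $(H^i(M_S))_S$ is essentially zero for $i<r$.
\end{lemma}

\begin{proof}
We omit $S$ and argue by induction on $i$. Put $W^a=M^a/dM^{a-1}$, so that
$W^0=M^0$ and
\[
 0\longrightarrow H^a(M)\longrightarrow W^a\longrightarrow M^{a+1}
 \longrightarrow W^{a+1}\longrightarrow0
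\]
is exact. The systems $H^a(M)$ with $a<i$ are essentially zero, and the local
cohomology $H^b_\fm$ of a free module vanishes for $b<r$. Induction on $a$ shows
that $H^b_\fm(W^a)$ is essentially zero for $a\le i$ and $a+b<r$. Hence so is
$H^0_\fm(H^i(M))\subseteq H^0_\fm(W^i)$. The quotient of $H^i(M)$ by
$H^0_\fm(H^i(M))$ is essentially zero by hypothesis.
\end{proof}

\noindent Let $N_{j,S}$ be the complex obtained by applying continuous homology
$H_j(L,-)$ to each term of $C_S$. It vanishes unless $0\le j\le\delta$. Put
\[
 E^{i,-j}=\varprojlim_SH^i(N_{j,S}).
\]
In particular $E^{0,0}=\Ecal^\psi$. All modules here are compact, so inverse
limits are exact.

\begin{proposition}\label{prop:vanishing}
One has $E^{i,-j}=0$ for $j\ge1$ and $i<r$.
\end{proposition}

\begin{proof}
As an $L$-module, $\tL_J$ is induced from a trivial $L_J$-module. By Shapiro's
lemma, corestriction gives an isomorphism
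\begin{equation}\label{eq:shapiro}
 \Lambda_J\otimes_{\Z_p}\textstyle\bigwedge^jL_J\cong H_j(L,\tL_J),
\end{equation}
natural in $J$. In particular the terms of $N_{j,S}$ are finite free over
$\Omega$.

Fix $S$ and $j\ge1$. Call a set $Q$ \emph{admissible} if it is disjoint from
$S$ and $L_Q\subseteq L_S^p$. Put $P_Q=\prod_{\fq\in Q}P_\fq$. Define
$\pi':C_{S\cup Q}\to C_S$ like $\pi$, but using $(a,b)\mapsto\bar a$. In each
factor the map $(a,b)\mapsto\bar a-P_\fq b$ is null-homotopic, being the
differential. So $\pi'$ is $\tL_{S\cup Q}$-linearly homotopic to $P_Q\pi$. The
nonzero components of $\pi'$ are the projections $\tL_{J\cup Q}\to\tL_J$ with
$J\subseteq S$. For admissible $Q$ we have $L_{J\cup Q}\subseteq L_J^p$, so by
\eqref{eq:shapiro} these induce zero on $H_j(L,-)/p$. Thus $P_Q$ kills the image
of
\begin{equation}\label{eq:transition}
 H^i(N_{j,S\cup Q}/p)\longrightarrow H^i(N_{j,S}/p).
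\end{equation}

Let $\mathfrak A$ be the ideal of the noetherian local ring $\Lambda_S/p$
generated by the $P_Q$ with $Q$ admissible. We claim that no nonmaximal prime
$\mathfrak P$ contains $\mathfrak A$. The closed subgroup
\[
 H'=\{h\in H_S:h\equiv1\bmod\mathfrak P\}
\]
has infinite index, since otherwise the quotient by $\mathfrak P$ would be
finite. Suppose $\fq\notin S$ and $P_\fq\in\mathfrak P$. Reducing modulo the
maximal ideal gives $\psi(\fq)=1$, as $\psi$ has order prime to $p$. The
Frobenius of $\fq$ in $H_S$ then lies in $H'$. By Chebotarev's theorem such
primes have density zero. By Lemma~\ref{lem:primes}, each element of the compact
set $L\setminus L_S^p$ therefore has nontrivial image in $T_\fq$ for some
$\fq\notin S$ with $P_\fq\notin\mathfrak P$. Finitely many such primes suffice.
They form an admissible set $Q$ with $P_Q\notin\mathfrak P$, which proves the
claim.

Hence $\mathfrak A$ has finite index. It is generated by finitely many $P_Q$.
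If $S'$ contains $S$ and these sets $Q$, the image of $H^i(N_{j,S'}/p)$ in
$H^i(N_{j,S}/p)$ lies in the image of each map \eqref{eq:transition}. It is thus
killed by $\mathfrak A$ and is finite. Lemma~\ref{lem:acyclic}, applied over
$\Omega/p$, gives $\varprojlim H^i(N_{j,S}/p)=0$ for $i<r$. Since
$H^i(N_{j,S})/p$ injects into $H^i(N_{j,S}/p)$, we get $E^{i,-j}/p=0$. The
compact form of Nakayama's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

Tensor $C_S$ with the Koszul complex computing the homology of $L$. By
Lemma~\ref{lem:resolution}, the resulting spectral sequence becomes, in the
limit over $S$,
\[
 E_2^{i,-j}=E^{i,-j}\ \Longrightarrow\
 \varprojlim_SH_{j-i}\bigl(L,H^0(C_S)\bigr).
\]
The abutment vanishes in positive total degree. The submodule
$E_\infty^{0,0}\subseteq\Ecal^\psi$ is the limit of the images of the
$H^0(C_S)$. By Lemma~\ref{lem:resolution} and \eqref{eq:generators}, it equals
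$\Bcal^\psi$. The differentials leaving the position $(0,0)$ land in
subquotients of
\[
 E^{j+1,-j},\qquad1\le j\le\delta.
\]
If $\delta=0$ there are none. If $r_2\ge1$, then $j+1\le\delta+1<r$, and all
these groups vanish by Proposition~\ref{prop:vanishing}. In both cases
$\Bcal^\psi=\Ecal^\psi$ for every $\psi$.

It remains to consider $r_2=0$ and $\delta\ge1$, so that $r=\delta+1$. Take
$\psi=1$, for which $S_0=\emptyset$. We first show that $E^{r,-\delta}\ne0$.
Since the terms of $N_{\delta,S}$ are $\Omega$-free, there is a spectral
sequence
\[
 H_a(\Gamma,E^{i,-\delta})\ \Longrightarrow\
 \varprojlim_SH^{i-a}\bigl((N_{\delta,S})_\Gamma\bigr),\qquad0\le a\le r.
\]
If $E^{r,-\delta}$ were zero, then $E^{i,-\delta}=0$ for all $i\le r$, and the
abutment would vanish in degree zero. But the summand $J=\emptyset$ in degree
zero of $(N_{\delta,S})_\Gamma$ is
$\Z_p[H_\emptyset/\Gamma]\otimes\bigwedge^\delta L$. In this summand take the
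sum of all group elements, tensored with a generator of $\bigwedge^\delta L$,
and take zero in the other summands. This element is killed by every $P_\fq$,
so it is a nonzero cocycle, and it is compatible as $S$ grows. Hence
$E^{r,-\delta}\ne0$.

In the first spectral sequence, $E^{r,-\delta}$ has total degree $1$ and cannot
survive. It lies in the lowest row, so no differential leaves it. Differentials
arriving there start at the positions $(j,-j)$ with $0\le j<\delta$, and the
groups with $j\ge1$ vanish by Proposition~\ref{prop:vanishing}. So the
differential from $(0,0)$ is nonzero, and $\Bcal\ne\Ecal$. \qed

\begin{remark}
Suppose that $K$ is not totally real. For any integral Euler system of weight
$1$, the theorem places $\Theta_S$, at each finite level, in the product of the
augmentation ideals of the decomposition groups at the primes of $S$. For
Stickelberger elements over totally real fields, results of this shape were
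proved by Dasgupta and Spie\ss{} using the Eisenstein cocycle \cite{DS14}. Here
only the Euler relations are used.
\end{remark}

\part{$L$-functions and the integral model}\label{part:arith}

\section{CM fields and Katz measures}\label{sec:CM}

\noindent Let $K$ contain a CM field, and let $\Sigma$ be a CM type lifted from
it. Assume that $\Sigma$ is $p$-ordinary. This means that the sets $\Sigma_p$
and $\overline\Sigma_p$ of primes above $p$ induced by $\Sigma$ and by its
conjugate are disjoint. We use the interpolation theorem of Kings and Sprang
\cite[\S5]{KS25}. For CM fields it goes back, up to normalization, to Katz
\cite{Kat78} and Hida-Tilouine \cite{HT93}.

\begin{theorem}[Katz, Hida-Tilouine, Kings-Sprang]
For each $\ff\in I_K^{(p)}$ there is an $\Ocal$-valued measure $\mu_\ff$ on
$\Gal(K(\ff p^\infty)/K)$ such that
\begin{equation}\label{eq:katz}
 \frac1{\Omega_p^\lambda}\int\lambda\,d\mu_\ff
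 =c(\lambda)\prod_{\fq\mid\ff}\bigl(1-\lambda(\fq)\bigr)\,
 \frac{L(\lambda,0)}{\Omega^\lambda}
\end{equation}
for every critical algebraic Hecke character $\lambda$ of CM type $\Sigma$ and
conductor dividing $\ff p^\infty$.
\end{theorem}

\noindent Here $\lambda$ is identified with its $p$-adic avatar, and the nonzero
periods $\Omega^\lambda,\Omega_p^\lambda$ depend only on its infinity type. The
factor $c(\lambda)$ does not depend on $\ff$. It is a nonzero product of Gamma
values and Gauss sums at $p$, multiplied by
\[
 \prod_{\fp\in\Sigma_p}\bigl(1-\lambda(\fp)^{-1}\Nm\fp^{-1}\bigr)
 \prod_{\fp\in\overline\Sigma_p}\bigl(1-\lambda(\fp)\bigr).
\]
Euler factors at primes where $\lambda$ ramifies are omitted. We put
$L_{p,\Sigma}(\chi w)=\int\chi w\,d\mu_\ff$, where $\ff$ is the prime-to-$p$
part of $\ff_\chi$.

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Fix a Hecke character $\lambda$ of conductor $1$ and infinity type $-k\Sigma$
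with $k>2$. A suitable power of a character of type $-\Sigma$ will do. Let
$\ff\mid\ff'$. By \eqref{eq:katz}, the image of $\mu_{\ff'}$ on
$\Gal(K(\ff p^\infty)/K)$ and the measure
\[
 \prod_{\fq\mid\ff',\ \fq\nmid\ff}(1-[\fq])\,\mu_\ff
\]
have the same integral against $\lambda\chi$ for every finite-order character
$\chi$ of this group. These functions span a dense subspace, so the measures
agree. Thus the $\mu_\ff$ with $S(\ff)=S$ define a measure $\mu_S$ on $G_S$, and
$(\mu_S)$ is an integral Euler system of weight $1$.

The system $(w\mu_S)$ has weight $w$. Let $\varphi_w^\Sigma$ be the
corresponding KMS measure. Its values and uniqueness follow from
\eqref{eq:char}. Analyticity follows from \eqref{eq:value}, since the integral
of $w$ against a measure is analytic in $w$.

For finite-order $\chi\in\Wcal$, the complex absolute value of
$\lambda\chi(\fa)$ is $\Nm\fa^{-k/2}$. So the Euler product for
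$L(\lambda\chi,0)$ converges absolutely and $c(\lambda\chi)\ne0$. Hence
$L_{p,\Sigma}(\lambda\chi)\ne0$. Every component of $\Wcal$ contains such a
point. In particular $\mu_\emptyset\ne0$, so $\varphi_w^\Sigma\ne0$ for all $w$.

Finally, $K$ is not totally real. By Theorem~\ref{thm:main}(iii), the system
$(\mu_S)$ is the barycentre of a measure $\nu_\Sigma$. Multiplying by the
function $w$ gives the last formula.
\end{proof}

\begin{remark}
The weights $w_\beta$ lie outside the range of \eqref{eq:katz}, and we do not
prove that $\beta\mapsto L_{p,\Sigma}(w_\beta)$ is a nonzero function. For each
$\beta$, however, $L_{p,\Sigma}(\chi w_\beta)\ne0$ for some finite-order
$\chi\in\Wcal$, because $\mu_\emptyset\ne0$. The twist by $\chi$ changes
$\sigma^{(\beta)}$ only by an automorphism of finite order. At non-ordinary
primes Theorem~\ref{thm:main} still applies, but we have not compared its states
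with the $L$-functions of \cite{KS26}.
\end{remark}

\section{The phase transition}\label{sec:phase}

\subsection{Traces of periodic Witt vectors}

Let $d_K$ be the discriminant of $K$. Fix $c_0\in G$ with
$1\ne\kappa(c_0)\in1+q_p\Z_p$, and put $m_0=v_p(\kappa(c_0)-1)$. Implied
constants depend only on $K$, $p$ and $c_0$.

\begin{lemma}\label{lem:trace}
Let $n\ge1$.
\begin{enumerate}
\item The ring of integers of $K(\mu_{p^n})$ lies in $d_K^{-1}\Ok[\mu_{p^n}]$.
\item If a $p$-power root of unity $\zeta$ is not fixed by $c_0$, then
$\sum_{i=0}^{p-1}c^i\zeta=0$ for some power $c$ of $c_0$.
\item If $F\supseteq K(\mu_{p^n})$ is a number field and $y\in\Ocal_F$, then
$v_p(\Tr_{F/K}y)\ge n-O(1)$.
\item One has $v_p(\#\Cl_{p^n})=rn+O(1)$.
\item There is $x\in R_{p^n}$ with $\Tr_{K(p^n)/K}x(1)=p^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The algebra $\Ok\otimes\Z[\mu_{p^n}]$ has discriminant $d_K$ over
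$\Z[\mu_{p^n}]$, so it contains $d_K$ times its normalization. Project to the
factor $K(\mu_{p^n})$.

(ii) The order of $\zeta$ is $p^m$ with $m>m_0$. For $c=c_0^{p^{m-1-m_0}}$ we
have $v_p(\kappa(c)-1)=m-1$. So $c\zeta/\zeta$ is a primitive $p$-th root of
unity fixed by $c$.

(iii) By transitivity of the trace and (i), we may assume $F=K(\mu_{p^n})$ and
$y=\zeta\in\mu_{p^n}$. If $c_0\zeta\ne\zeta$, the trace is zero by (ii).
Otherwise $\zeta\in\mu_{p^{m_0}}$, and the trace is divisible by
$[F:K(\zeta)]$, whose valuation is $n-O(1)$.

(iv) Let $W$ be the image of $1+p^2(\Ok\otimes\Z_p)$ in $G_\emptyset$. It is an
open pro-$p$ subgroup of rank $r$, and $\Cl_{p^n}=G_\emptyset/W^{p^{n-2}}$ for
$n\ge2$.

(v) Put $F=K(p^n)$. By the conductor-discriminant formula, the different of
$F/K$ divides $p^n$. The ideal $\Tr_{F/K}\Ocal_F$ divides the different, so it
contains $p^n$. For $y\in\Ocal_F$ define a function $\langle y\rangle$ of level
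$p^n$ on $I_K$. Its value is $p\,[\fa](y)$ for $\fa$ prime to $p$, where $[\fa]$
is the Artin symbol, and is zero otherwise. It suffices to show that
$\langle y\rangle\in R_{p^n}$.

Since $\langle y\rangle\langle y'\rangle=\langle pyy'\rangle$, the module
$\Ok+\langle\Ocal_F\rangle$ is an $\Ok$-algebra. The shift by $\fq$ sends
$\langle y\rangle$ to $\langle[\fq]y\rangle$, and the shift by $\fp$ sends it to
zero. These shifts are Frobenius lifts, because
\[
 [\fq]y\equiv p^{\Nm\fq-1}y^{\Nm\fq}\pmod{\fq\Ocal_F},\qquad
 0\equiv p^{\Nm\fp-1}y^{\Nm\fp}\pmod{\fp\Ocal_F}.
\]
Now apply (R1).
\end{proof}

\subsection{Invariant states}

Since $\theta_gx_\chi=\chi(g)x_\chi$, a diagonal KMS form supported on $Y$ is
$G$-invariant exactly when it kills every $x_\chi$ with $\chi\ne1$. This gives
the existence and uniqueness of $\eta_\beta$. Its Euler system is
$\prod_{\fq\in S}(1-w_\beta(\fq))$ times the Haar distribution of mass $1$. Let
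$\ff$ be prime to $p$, $n\ge0$ and $x\in R_{\ff p^n}$. Then \eqref{eq:value} and
(R2) give
\begin{equation}\label{eq:eta}
 \eta_\beta(x)=\sum_{\fd\fg=\ff}w_\beta(\fd)\,b_{\fg,n}\,
 \Tr_{K(\fg p^n)/K}x(\fd),\qquad
 b_{\fg,n}=\frac{\prod_{\fq\mid\fg}(1-w_\beta(\fq))}{\#\Cl_{\fg p^n}}.
\end{equation}
The exponential is an isometry on its disc of convergence, so
\begin{equation}\label{eq:local}
 |1-w_\beta(\fq)|=|\beta|\,|\Nm\fq-1|\qquad\text{if }\Nm\fq\equiv1\bmod q_p.
\end{equation}
For the other primes $|1-w_\beta(\fq)|=|\Nm\fq-1|$, both sides being $1$ for odd
$p$ and $1/2$ for $p=2$. Moreover $\#\Cl_{\fg p^n}$ divides
$\#\Cl_{p^n}\cdot\#(\Ok/\fg)^\times$. Hence
\begin{equation}\label{eq:bound}
 |b_{\fg,n}|\le|\#\Cl_{p^n}|^{-1}\qquad\text{if }|\beta|\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:phase}(i) and (ii)]
Let $|\beta|\le1$. If $x\in E_{K,p}$ has level $\ff p^n$ with $\ff$ prime to
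$p$, then $\sigma_{(p)}^mx$ has level $\ff$ for $m\ge n$. At that level $(p)$
acts as an element of $G$. So
\[
 \eta'_\beta(x)=\eta_\beta(\sigma_{(p)}^mx)\qquad(m\gg0)
\]
is well defined. It is an invariant KMS state, because $\sigma_{(p)}$ is unital
and commutes with every $\theta_g$ and $\rho_\fq$. Since $\sigma_{(p)}$
preserves $R_K$, formulas \eqref{eq:eta} and \eqref{eq:bound} with $n=0$ show
that it is bounded.

Next let $|\beta|>1$ and let $\varphi$ be an invariant KMS state. By
Chebotarev's theorem there are infinitely many $\fq$ with
$v_p(\Nm\fq-1)=m_0$. Let $\ff$ be a product of $k$ distinct such primes, and
suppose that $\Ocal_{K,+}^\times$ has $t$ generators. The group $\Cl_\ff$
contains the quotient of $(\Ok/\ff)^\times$ by these units, so
$v_p(\#\Cl_\ff)\ge m_0(k-t)$. By \eqref{eq:cov}, the subset
$\Cl_\ff\subset\DR_\ff$ has mass
\[
 \varphi\Bigl(\prod_{\fq\mid\ff}(1-e_\fq)\Bigr)
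 =\prod_{\fq\mid\ff}(1-w_\beta(\fq)).
\]
Its points all have the same mass. By \eqref{eq:local}, this common mass has
absolute value at least $|\beta|^kp^{-m_0t}$. By (R3), the characteristic
function of a point lies in the $\Ocal$-span of $R_\ff$. Letting $k$ grow shows
that $\varphi$ is unbounded. The average over a finite orbit of bounded states
would be a bounded invariant state, so (i) follows.

For (ii), note that $r=1$ exactly when $K$ is totally real and satisfies
Leopoldt's conjecture. If $r=1$ and $|\beta|\le1$, then $\eta_\beta$ is bounded
by \eqref{eq:eta}, \eqref{eq:bound} and Lemma~\ref{lem:trace}(iii),(iv), since
$\mu_{p^n}\subset K(p^n)$. If $|\beta|>1$, it is unbounded by (i). If $r\ge2$,
the elements of Lemma~\ref{lem:trace}(v) have
$\eta_\beta(x)=p^{n+1}/\#\Cl_{p^n}$. The valuation is $(1-r)n+O(1)$, so
$\eta_\beta$ is again unbounded.
\end{proof}

\subsection{Totally real fields}

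Let $K\ne\Q$ be totally real. For $c\in G$ let $\mu_c$ be the $\Z_p$-valued
measure of \cite[Theorem~(8.2)]{DR80}, and put
\[
 \lambda_c=\exp\bigl((1-\beta)\log_p\kappa(c)\bigr).
\]
Then $|\lambda_c-1|<p^{-1/(p-1)}$. The forms $\varphi_\beta$ of \cite{Yal25} are
diagonal and supported on $Y$, and they satisfy
\begin{equation}\label{eq:smooth}
 \varphi_\beta(x)-\lambda_c\varphi_\beta(\theta_cx)=\int_Yx\,w_\beta\,d\mu_c
 \qquad(x\in E_{K,p}).
\end{equation}
Indeed, at $\beta=1-k$ with $k\ge1$ this is the moment formula recalled in
\cite[\S\S6.2--6.3]{Yal25}, and both sides are meromorphic on $D_{K,p}$.

\begin{proof}[Proof of Theorem~\ref{thm:phase}(iii)]
We show that $p^{m_0+1}d_K(\beta-1)\varphi_\beta$ maps $R_K$ into $\Ocal$. Let
$x\in R_\ff$, where we may assume $q_p\mid\ff$. By \eqref{eq:value} and (R2), it
suffices to treat a sum
\[
 \sum_{a\in\Gal(F/K)}\Theta(a)\,a(y),\qquad
 F=K(\ff/\fd),\quad y\in\Ocal_F,
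\]
with $\fd$ prime to $p$ and $\Theta=\Theta_{S(\ff/\fd)}$. By \eqref{eq:smooth},
$\Theta(ca)\equiv\lambda_c\Theta(a)$ modulo $\Ocal$.

As $\mu_{q_p}\subset F$, the field $F_0=F\cap K(\mu_{p^\infty})$ is
$K(\mu_{p^n})$ for some $n$. Each element of $\Gal(F/F_0)$ lifts to some $c\in G$
with $\kappa(c)=1$. So $\Theta(a)$ modulo $\Ocal$ depends only on $a|_{F_0}$.
Modulo $\Ocal$ our sum is therefore $\Phi(\Tr_{F/F_0}y)$, where
\[
 \Phi:\Ocal_{F_0}\longrightarrow\C_p/\Ocal,\qquad
 \Phi(z)=\sum_{a\in\Gal(F_0/K)}\Theta(\tilde a)\,a(z),
\]
and $\tilde a$ is any lift of $a$ to $F$. This map is $\Ok$-linear and satisfies
$\Phi(cz)=\lambda_c^{-1}\Phi(z)$.

Let $\zeta\in\mu_{p^n}$. If $c_0\zeta=\zeta$, then $\Phi(\zeta)$ is killed by
$1-\lambda_{c_0}$, whose absolute value is $|p^{m_0}(\beta-1)|$. Otherwise take
$c$ as in Lemma~\ref{lem:trace}(ii). Then $\Phi(\zeta)$ is killed by
\[
 \sum_{i=0}^{p-1}\lambda_c^{-i}
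 =\prod_{1\ne\varepsilon\in\mu_p}(\lambda_c^{-1}-\varepsilon),
\]
whose absolute value is $|p|$. Lemma~\ref{lem:trace}(i) finishes the proof.
\end{proof}

\noindent We end with the behaviour of the normalized family
$\widehat\varphi_\beta=\varphi_\beta/\zeta_{K,p}(\beta)$ at $\beta=1$.

\begin{proposition}\label{prop:one}
The family $\widehat\varphi_\beta$ extends pointwise analytically to $\beta=1$
if and only if $\zeta_{K,p}$ has no zero at $1$. Under Leopoldt's conjecture it
extends, with value $\eta_1$. Conversely, if $p$ is odd, $K/\Q$ is Galois and
the family extends, then Leopoldt's conjecture holds for $K$ and $p$.
\end{proposition}

\begin{proof}
By \eqref{eq:smooth},
\begin{equation}\label{eq:smoothchi}
 (1-\chi(c)\lambda_c)\varphi_\beta(x_\chi)=\int_Yx_\chi w_\beta\,d\mu_c.
\end{equation}
For $\chi\ne1$, choosing $c$ with $\chi(c)\ne1$ shows that
$\varphi_\beta(x_\chi)$ is regular at $1$. By Lemma~\ref{lem:basis}, every value
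of $\varphi_\beta$ is a finite combination of the $\varphi_\beta(x_\chi)$ with
analytic coefficients. So the family extends if $\zeta_{K,p}$ has no zero at
$1$. Under Leopoldt's conjecture $\zeta_{K,p}$ has a pole there \cite{Col88}.
The limit then kills every $x_\chi$ with $\chi\ne1$, and so equals $\eta_1$.

The image of $\mu_{c_0}|_Y$ on $G_\emptyset$ is nonzero, because $\zeta_{K,p}$
is not identically zero. So for $c=c_0$ and some finite-order $\chi\in\Wcal$,
the right side of \eqref{eq:smoothchi} is nonzero at $\beta=1$. If
$\zeta_{K,p}(1)=0$, then $\widehat\varphi_\beta(x_\chi)$ has a pole.

Now let $p$ be odd. Let $\mathfrak X$ be the Galois group of the maximal abelian
pro-$p$ extension, unramified outside $p$, of the cyclotomic $\Z_p$-extension
$K_\infty$. By the main conjecture \cite[Theorem~1.3]{Wil90}, the order of
$(\beta-1)\zeta_{K,p}(\beta)$ at $1$ equals the order of the characteristic
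series of $\mathfrak X$ at the trivial character. The
$\Gal(K_\infty/K)$-coinvariants of $\mathfrak X$ have rank $\delta$, so this
order is at least $\delta$. If the family extends, it follows that $\delta\le1$.

Suppose that $K/\Q$ is Galois and $\delta=1$. The line $L\otimes\Q_p$ is then
fixed by the commutator subgroup of $\Gal(K/\Q)$, so it comes from the units of
the maximal abelian subfield. This contradicts Brumer's theorem that abelian
fields satisfy Leopoldt's conjecture \cite{Bru67}. Hence $\delta=0$.
\end{proof}

\end{document}
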